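\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Poincar\'e and modified logarithmic Sobolev inequalities\\ for discrete $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

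\begin{document}
\maketitle

We prove a Poincar\'e inequality, with a constant independent of the number of particles, for the nearest neighbour dynamics of discrete $\beta$-ensembles. It holds for every $\beta>0$ and for every analytic deformation of the binomial weight whose potential is convex both for the particles and for the holes. In contrast with continuous log-gases, convexity alone is not enough: a uniformly convex potential can have an exponentially small spectral gap. The proof rests on a reversible Markov chain that describes the motion of one extra box on a Young diagram. Under a stronger, explicit condition we also obtain a modified logarithmic Sobolev inequality, positive Bakry--\'Emery and entropic curvature, and cutoff. As an application we find the sharp modified logarithmic Sobolev inequality for the poissonized Jack--Plancherel measure.

\tableofcontents

\section{Introduction}

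The continuous $\beta$-ensemble has density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_i e^{-NV(x_i)}$. Its interaction energy is convex on the set of ordered configurations. Hence, if $V$ is uniformly convex, the Bakry--\'Emery criterion \cite{BE} gives Poincar\'e and logarithmic Sobolev inequalities for the form $N^{-1}\bbE|\nabla f|^2$, with constants independent of $N$; see \cite{CL}. Concentration at the optimal scale and fast relaxation of the Dyson dynamics follow.

Discrete $\beta$-ensembles were introduced by Borodin, Gorin and Guionnet \cite{BGG}. They describe sections of random tilings, non-intersecting paths and random partitions. Their equilibrium fluctuations have been studied in depth by means of Nekrasov's equations \cite{BGG,GH,BoGG}. Much less is known about their dynamics, whose study was suggested by Boursier, Chafa\"i and Labb\'e \cite{BCL}. To our knowledge, no Poincar\'e inequality uniform in $N$ is known for the nearest neighbour dynamics outside exactly solvable cases. The problem addressed here is to find the discrete counterpart of the convexity criterion.

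\paragraph{Discrete $\beta$-ensembles and their dynamics}
Fix $\theta=\beta/2>0$ and integers $N,K\geq1$. Let $\Omega$ be the set of Young diagrams $\lambda=(K\geq\lambda_1\geq\dots\geq\lambda_N\geq0)$. We view $\lambda$ as a configuration of particles at the positions
\[
\ell_i=\lambda_i+\theta(N-i)\in[0,M],\qquad M=K+\theta(N-1).
\]
Given a weight $w:[0,M]\to\R_{>0}$, the discrete $\beta$-ensemble is
\begin{equation}\label{eq:pi}
\pi(\lambda)=\frac1Z\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\,\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\,\Gamma(\ell_i-\ell_j+1-\theta)}\prod_{i=1}^Nw(\ell_i).
\end{equation}
Write $\lambda\pm\ve_i$ for the result of adding or removing a box in row $i$. The discrete Dyson dynamics has generator
\[
\cL f(\lambda)=\sum_{i=1}^N r_i^+(\lambda)\,[f(\lambda+\ve_i)-f(\lambda)]+r_i^-(\lambda)\,[f(\lambda-\ve_i)-f(\lambda)],
\]
where
\begin{equation}\label{eq:rates}
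r_i^+=b(\ell_i)A_i^+,\qquad r_i^-=d(\ell_i)A_i^-,\qquad A_i^\pm(\lambda)=\prod_{j\neq i}\Big(1\pm\frac{\theta}{\ell_i-\ell_j}\Big),
\end{equation}
and $b,d$ are birth and death rates reversible for $w$. Rates of this form arise from non-colliding walks \cite{KOR} and from Jack polynomials \cite{GS}. We write $P_t=e^{t\cL}$.

An \emph{edge} is a pair $e=(\lambda,\mu)$ of elements of $\Omega$ with $\mu=\lambda+\ve_k$ for some $k$. We set
\[
x_e=\ell_k(\lambda),\qquad m(e)=\pi(\lambda)r_k^+(\lambda),\qquad f_-(e)=f(\lambda),\qquad f_+(e)=f(\mu),\qquad \nabla f=f_+-f_-.
\]
The Dirichlet form is $\cE(f,h)=\sum_e m\,\nabla f\,\nabla h$. The Poincar\'e inequality and the modified logarithmic Sobolev inequality (MLSI) with constant $c$ are, respectively,
\[
c\Var_\pi(f)\leq\cE(f,f),\qquad\qquad c\Ent_\pi(f)\leq\cE(f,\log f)\quad(f>0),
\]
where $\Ent_\pi(f)=\pi(f\log f)-\pi(f)\log\pi(f)$.

\paragraph{Following an extra box}
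Our approach is to track the difference between two copies of the dynamics started from the endpoints of an edge. The main contributions are the following.

\begin{itemize}
\item We construct a reversible Markov chain on edges which, together with a potential $\kappa$, governs the evolution of $\nabla P_tf$. The rates \eqref{eq:rates} depend on microscopic details of the configuration. However, $\kappa$ depends to leading order only on the macroscopic density and on the position of the box.

\item Theorem \ref{thm:main} gives a Poincar\'e inequality uniform in $N$ when the potential on $[0,1]$ is an analytic deformation of the binomial one and satisfies
\[
0\leq V''(u)\leq\frac{2}{u(1-u)}.
\]
It also gives Gaussian concentration and a mixing time of order $\log N$. The upper bound on $V''$ is convexity for the holes and has no continuous analogue. Proposition \ref{prop:slow} shows that neither bound can be dropped.

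\item Theorem \ref{thm:mlsi} gives MLSI and curvature bounds with explicit constants, for all $N$, $K$ and $\theta$, under a stronger concavity condition on the rates. This yields cutoff for a $C^3$-open set of potentials. We do not know whether MLSI holds uniformly under the hypotheses of Theorem \ref{thm:main} alone.
\end{itemize}

\paragraph{Organization}
Section \ref{sec:edge} constructs the edge process. Section \ref{sec:main} proves the Poincar\'e inequality and gives the counterexample. Section \ref{sec:entropy} treats entropy decay and examples. The appendix classifies the stationary macroscopic densities.

\section{The edge process}\label{sec:edge}

\subsection{Setup and main assumptions}

The following assumption is in force throughout.
\begin{itemize}
\item[\textbf{(H0)}] The functions $b,d:[0,M]\to\R_{\geq0}$ satisfy $b(M)=d(0)=0$, and $w(x)b(x)=w(x+1)d(x+1)>0$ for $x\in[0,M-1]$.
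\end{itemize}
Since $|\ell_i-\ell_j|\geq\theta$, all the factors in $A_i^\pm$ are nonnegative, and $r_i^\pm(\lambda)>0$ exactly when $\lambda\pm\ve_i\in\Omega$. For an edge $(\lambda,\mu)$ with $\mu=\lambda+\ve_k$, formula \eqref{eq:pi} gives
\[
\frac{\pi(\mu)}{\pi(\lambda)}=\frac{w(\ell_k+1)}{w(\ell_k)}\prod_{j\neq k}\frac{1+\theta/(\ell_k-\ell_j)}{1-\theta/(\ell_k+1-\ell_j)}=\frac{r_k^+(\lambda)}{r_k^-(\mu)}.
\]
Thus $\cL$ is irreducible and reversible for $\pi$. We need two more properties of the rates.

\begin{lemma}\label{lem:square}
Let $(\lambda,\mu)$ be an edge with $\mu=\lambda+\ve_k$, and let $i\neq k$. Then
\begin{equation}\label{eq:mono}
r_i^+(\mu)\geq r_i^+(\lambda),\qquad r_i^-(\lambda)\geq r_i^-(\mu).
\end{equation}
Moreover, if $\xi=\mu+\ve_i\in\Omega$, then
\begin{equation}\label{eq:square}
\pi(\lambda)\,r_k^+(\lambda)\,r_i^+(\lambda)=\pi(\xi)\,r_i^-(\xi)\,r_k^-(\xi).
\end{equation}
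\end{lemma}

\begin{proof}
Put $u=\ell_i(\lambda)-\ell_k(\lambda)$. Passing from $\lambda$ to $\mu$ changes only one factor of $r_i^\pm$, from $1\pm\theta/u$ to $1\pm\theta/(u-1)$. The numbers $u$ and $u-1$ have the same sign, which gives \eqref{eq:mono}.

If $\xi\in\Omega$, then $1+\theta/(u-1)>0$ and we may set $q=(1+\theta/u)/(1+\theta/(u-1))$. By \eqref{eq:rates}, $r_i^+(\lambda)=q\,r_i^+(\mu)$ and $r_k^-(\xi)=q\,r_k^-(\mu)$. By reversibility, both sides of \eqref{eq:square} equal $q\,\pi(\mu)r_k^-(\mu)r_i^+(\mu)$.
\end{proof}

\subsection{Reversibility and intertwining}

For $e=(\lambda,\mu)$ with $\mu=\lambda+\ve_k$, put $p_i^+=r_i^+(\lambda)\mathbf 1_{i\neq k}$ and $p_i^-=r_i^-(\mu)\mathbf 1_{i\neq k}$. The \emph{edge process} $(e_t)$ makes the following jumps, for $1\leq i\leq N$:
\begin{equation}\label{eq:Q}
(\lambda,\mu)\longrightarrow
\begin{cases}
(\lambda+\ve_i,\ \mu+\ve_i)&\text{at rate }p_i^+,\\
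(\lambda-\ve_i,\ \mu-\ve_i)&\text{at rate }p_i^-,\\
(\mu,\ \mu+\ve_i)&\text{at rate }r_i^+(\mu)-p_i^+,\\
(\lambda-\ve_i,\ \lambda)&\text{at rate }r_i^-(\lambda)-p_i^-.
\end{cases}
\end{equation}
By \eqref{eq:mono} these rates are nonnegative, and every jump of positive rate leads to an edge. Let $\cQ$ be the generator. With $r^\pm=\sum_ir_i^\pm$, define
\[
\kappa^+(e)=r^+(\lambda)-r^+(\mu),\qquad\kappa^-(e)=r^-(\mu)-r^-(\lambda),\qquad\kappa=\kappa^++\kappa^-.
\]
These functions may have either sign.

\begin{prop}\label{prop:edge}
The generator $\cQ$ is reversible for $m$, and for every $f:\Omega\to\R$,
\begin{equation}\label{eq:marg}
(\cL f)_-=\cQ f_-+\kappa^+\nabla f,\qquad(\cL f)_+=\cQ f_+-\kappa^-\nabla f.
\end{equation}
Consequently $\nabla\cL=(\cQ-\kappa)\nabla$, and
\begin{equation}\label{eq:FK}
\nabla P_tf(e)=\bbE_e\Big[\exp\Big(-\int_0^t\kappa(e_s)\,\De s\Big)\nabla f(e_t)\Big].
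\end{equation}
\end{prop}

\begin{proof}
Let $\xi=\mu+\ve_i$. The left side of \eqref{eq:square} is the $m$-flux of the first jump in \eqref{eq:Q}. The right side is the flux of its reverse, which is of the second type. The flux of the third jump, from $(\lambda,\mu)$ to $(\mu,\xi)$, is
\[
\pi(\mu)r_k^-(\mu)r_i^+(\mu)-\mathbf 1_{i\neq k}\,\pi(\lambda)r_k^+(\lambda)r_i^+(\lambda).
\]
Its reverse is of the fourth type and has flux
\[
\pi(\mu)r_i^+(\mu)r_k^-(\mu)-\mathbf 1_{i\neq k}\,\pi(\xi)r_i^-(\xi)r_k^-(\xi).
\]
The two agree by \eqref{eq:square}. This proves reversibility.

Under \eqref{eq:Q} the lower endpoint makes every jump at the rate prescribed by $\cL$, except the jump from $\lambda$ to $\mu$. That one has rate $\sum_i(r_i^+(\mu)-p_i^+)=r_k^+(\lambda)-\kappa^+(e)$. Likewise, the only discrepancy for the upper endpoint is that it jumps from $\mu$ to $\lambda$ at rate $r_k^-(\mu)-\kappa^-(e)$. This is \eqref{eq:marg}. Subtracting the two identities and applying the Feynman--Kac formula gives the remaining claims.
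\end{proof}

\begin{remark}
When $\kappa^\pm\geq0$, adding jumps to the diagonal at rates $\kappa^\pm$ turns \eqref{eq:Q} into a coupling. Its moves are those used by Conforti \cite[Section 3]{Con} for interacting random walks on $\mathbb N^d$. The proof there relies on the relation $r_k^+(\lambda)r_i^+(\lambda+\ve_k)=r_i^+(\lambda)r_k^+(\lambda+\ve_i)$, which fails for \eqref{eq:rates} when $\theta\neq1$. Identity \eqref{eq:square} takes its place. For $N=1$, formula \eqref{eq:FK} is the intertwining of Chafa\"i and Joulin \cite{CJ}.
\end{remark}

\subsection{A formula for the potential}

The products $A_i^\pm$ appear in the partial fraction expansions
\begin{equation}\label{eq:T}
T_\lambda^\pm(z):=\prod_{j=1}^N\Big(1\pm\frac\theta{z-\ell_j}\Big)=1\pm\theta\sum_{i=1}^N\frac{A_i^\pm(\lambda)}{z-\ell_i}.
\end{equation}
Letting $z\to\infty$ gives $\sum_iA_i^\pm=N$. For an edge $e=(\lambda,\mu)$ and $x=x_e$, comparing the single factor that differs gives
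\begin{equation}\label{eq:dT}
T_\mu^+-T_\lambda^+=\frac{\theta\,T_\lambda^+}{(z-x+\theta)(z-x-1)},\qquad
T_\lambda^--T_\mu^-=\frac{\theta\,T_\mu^-}{(z-x)(z-x-1-\theta)}.
\end{equation}
Define finitely supported measures $\tau_\lambda^\pm$ by
\[
\frac{T_\lambda^+(z)}{z+\theta}=\int\frac{\tau_\lambda^+(\De y)}{z-y},\qquad
\frac{T_\lambda^-(z)}{z-M-\theta}=\int\frac{\tau_\lambda^-(\De y)}{z-y}.
\]
The measure $\tau_\lambda^+$ has mass $\theta A_i^+/(\ell_i+\theta)$ at $\ell_i$ and mass $\prod_j\ell_j/(\ell_j+\theta)$ at $-\theta$. It is a probability measure, namely a translate of Kerov's transition measure \cite{Ker}. The reflection $x\mapsto M-x$ exchanges the two signs, so $\tau_\lambda^-$ is a probability measure too. Set
\[
a^+(x)=(x+\theta)\,b(x),\qquad a^-(x)=(M+\theta-x)\,d(x).
\]
Extend these functions to $[-\theta,M]$ and $[0,M+\theta]$ respectively, in any way such that $a^+(-\theta)=a^-(M+\theta)=0$. Then $\theta\,r^\pm(\lambda)=\int a^\pm\,\De\tau_\lambda^\pm$. We denote by $a[p,q,y]$ the second divided difference of $a$.

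\begin{lemma}\label{lem:kappa}
For every edge $e=(\lambda,\mu)$, with $x=x_e$,
\[
\kappa^+(e)=-\int a^+[x-\theta,x+1,y]\,\tau_\lambda^+(\De y),\qquad
\kappa^-(e)=-\int a^-[x,x+1+\theta,y]\,\tau_\mu^-(\De y).
\]
\end{lemma}

\begin{proof}
Put $p=x-\theta$ and $q=x+1$. The measure $\tau_\lambda^+$ has no mass at $q$, because $\lambda$ has no particle there. It has no mass at $p$, because the numerator of $T_\lambda^+$ contains the factor $z-p$. By \eqref{eq:dT}, the Stieltjes transform of $\tau_\mu^+-\tau_\lambda^+$ is $\theta\int[(z-p)(z-q)(z-y)]^{-1}\tau_\lambda^+(\De y)$. Expanding in partial fractions, we get
\[
\tau_\mu^+-\tau_\lambda^+=\theta\int\Big[\frac{\delta_p}{(p-q)(p-y)}+\frac{\delta_q}{(q-p)(q-y)}+\frac{\delta_y}{(y-p)(y-q)}\Big]\tau_\lambda^+(\De y).
\]
Integrating $a^+$ gives the first formula. The second follows by reflection.
\end{proof}

\section{Potentials that are convex for particles and holes}\label{sec:main}

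\subsection{A uniform Poincar\'e inequality}

Let $L=M+\theta=K+\theta N$. Given $W\in C^3(\R)$, put $\Psi(x)=L\,W((x+\theta/2)/L)$ and
\begin{equation}\label{eq:model}
w(x)=\frac{e^{-\Psi(x)}}{\Gamma(x+1)\Gamma(M-x+1)},\qquad
b(x)=(M-x)\,e^{\frac{\Psi(x)-\Psi(x+1)}2},\qquad
d(x)=x\,e^{\frac{\Psi(x)-\Psi(x-1)}2}.
\end{equation}
These satisfy (H0). By Stirling's formula, $w(Lu)$ is proportional to $\exp(-LV(u)+O(\log L))$, with the potential
\[
V(u)=u\log u+(1-u)\log(1-u)+W(u).
\]
Our hypothesis on the potential is the following.
\begin{itemize}
\item[\textbf{(H1)}] $W$ is analytic in a neighbourhood of $[0,1]$, and $0\leq V''(u)\leq 2/(u(1-u))$ for $u\in(0,1)$.
\end{itemize}
The two bounds are equivalent to $|W''(u)|\leq1/(u(1-u))$. For $\theta=1$, the empty sites form an ensemble with weight $1/(w(x)\,x!^2(M-x)!^2)$, which is \eqref{eq:model} with $-W$ in place of $W$. The upper bound in (H1) therefore says that the holes see a convex potential.

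Let $t_{\rm mix}$ be the first time at which $\max_\lambda\|P_t(\lambda,\cdot)-\pi\|_{\rm TV}\leq1/4$.

\begin{theorem}\label{thm:main}
Let $\theta>0$ and $\delta\in(0,1)$, and assume {\rm(H1)}. There are $c,C>0$, depending only on $\theta,\delta,W$, such that the following hold for the model \eqref{eq:model} whenever $\delta\leq N/K\leq1/\delta$.
\begin{itemize}
\item[(i)] $\|\nabla P_tf\|_\infty\leq Ce^{-ct}\|\nabla f\|_\infty$ for all $f$ and all $t\geq0$.
\item[(ii)] $c\Var_\pi(f)\leq\cE(f,f)$ for all $f$.
\item[(iii)] If $\|\nabla f\|_\infty\leq1/N$, then $\pi(f\geq\pi(f)+s)\leq e^{-cs^2}$ for all $s\geq0$.
\item[(iv)] $c\log N\leq t_{\rm mix}\leq C\log N$ for $N\geq C$.
\end{itemize}
\end{theorem}

\paragraph{Comparison with existing literature}
Part (iii) applies to $\sum_i\varphi(\ell_i/N)$ for any $1$-Lipschitz $\varphi$. It gives Gaussian tails at scale one, which is the scale of the central limit theorem proved in \cite{BGG} for analytic $\varphi$. Frozen regions are allowed, and so are bands that touch the ends of the interval.

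For $\theta=1$ the measure $\pi$ is determinantal, and \cite{HS} provides an MLSI for any weight. That inequality concerns a dynamics with long jumps, and it only gives the scale $\sqrt N$ for linear statistics. The coupling criteria of \cite{Con,Ped,CMS} require a coupling that never increases distances. We have no such coupling under (H1), since $\kappa^\pm$ may be negative. Instead we prove contraction near the equilibrium density, and we show that this region is reached in bounded time.

\medskip
We first describe the macroscopic objects. For a finite measure $\rho$ on $[0,1]$, let $g_\rho(z)=\int\rho(\De u)/(z-u)$. For $z\notin[0,1]$ near $[0,1]$, define
\[
R_\rho=z\,e^{W'/2-g_\rho}+(1-z)\,e^{g_\rho-W'/2},\qquad
S_\rho=z\,e^{W'/2-g_\rho}-(1-z)\,e^{g_\rho-W'/2}.
\]
These are the functions used in \cite{BGG} to analyse Nekrasov's equation. Below, $\oint$ is the integral over a small positively oriented contour around $[0,1]$, divided by $2\pi\mathrm i$. Let $\cM_n$ be the set of measures on $[0,1]$ with mass $n$ and density at most $1$. We call $\rho\in\cM_n$ \emph{stationary} if $\oint z^jR_\rho(z)\,\De z=0$ for all $j\geq0$.

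\begin{lemma}\label{lem:static}
Assume {\rm(H1)} and let $n\in(0,1)$. Then $\cM_n$ contains at most one stationary measure. If $\rho$ is stationary, then
\[
S_\rho(z)=H(z)\sqrt{(z-\alpha_-)(z-\alpha_+)},
\]
where $0\leq\alpha_-<\alpha_+\leq1$, the square root behaves like $z$ at infinity, and $H$ is analytic near $[0,1]$ and positive on $[0,1]$.
\end{lemma}

The proof is in the appendix. For the equilibrium measure, this factorization is the usual non-criticality condition of \cite{BGG,GH}. Here we must also rule out all other stationary densities.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
u(t)=\max_e\bbE_e\exp\Big(-\int_0^t\kappa(e_s)\,\De s\Big).
\]
The function $u$ is submultiplicative, and $\|\nabla P_tf\|_\infty\leq u(t)\|\nabla f\|_\infty$ by \eqref{eq:FK}. Equality holds for $f(\lambda)=|\lambda|$, the number of boxes, so $u(t)\to0$ for each fixed $(N,K)$. Let $t_*$ be the first time at which $u\leq1/2$. Steps 1--4 show that $t_*$ is bounded uniformly in $(N,K)$.

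\medskip\noindent\underline{\emph{Step 1: a priori bounds.}}
Extend $a^\pm$ by the formulas \eqref{eq:model}. Their second derivatives are bounded uniformly in $(N,K)$. Hence $|\kappa^\pm|\leq C$ by Lemma \ref{lem:kappa}, and $u(t)\leq e^{Ct}$. Since $\sum_iA_i^\pm=N$, the total jump rate of $\cL$ is at most $CL^2$. Let $(X_t)$ be the chain with generator $\cL$. Computing the quadratic variation of the martingale $P_{t-s}f(X_s)$ gives
\begin{equation}\label{eq:var}
\Var_\lambda f(X_t)\leq CL^2\int_0^t\|\nabla P_sf\|_\infty^2\,\De s\leq CL^2e^{Ct}\|\nabla f\|_\infty^2.
\end{equation}
By \eqref{eq:FK}, $P_t$ preserves the class of functions that increase under inclusion of diagrams. Finally, \eqref{eq:marg} shows that the derivative in $s$ of $\bbE_e[(P_{t-s}f)_-(e_s)]$ is $-\bbE_e[(\kappa^+\nabla P_{t-s}f)(e_s)]$. Therefore
\begin{equation}\label{eq:duhamel}
\big|\bbE_ef_-(e_t)-(P_tf)_-(e)\big|\leq Ce^{Ct}\|\nabla f\|_\infty.
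\end{equation}

\medskip\noindent\underline{\emph{Step 2: the generator on linear statistics.}}
Let $\rho_\lambda=\frac\theta L\sum_i\delta_{\ell_i/L}$. For $\psi$ analytic near $[0,1]$, put
\[
F_\psi(\lambda)=\sum_{i=1}^N\sum_{j=0}^{\lambda_i-1}\psi\Big(\frac{\theta(N-i)+j}L\Big),\qquad\text{so that}\quad\nabla F_\psi(e)=\psi(x_e/L).
\]
For large $L$, \eqref{eq:T} and the residue theorem give
\[
\cL F_\psi(\lambda)=\frac L\theta\oint\Big[b(Lz)\,\psi(z)\,T_\lambda^+(Lz)+d(Lz)\,\psi(z-\tfrac1L)\,T_\lambda^-(Lz)\Big]\De z.
\]
On the contour we have, up to errors $O(1/L)$ that are uniform in $\lambda$,
\[
T_\lambda^\pm(Lz)\simeq e^{\pm g_{\rho_\lambda}(z)},\qquad b(Lz)/L\simeq(1-z)e^{-W'(z)/2},\qquad d(Lz)/L\simeq ze^{W'(z)/2}.
\]
We insert these estimates in the exact formula, and also in its increment along an edge $e=(\lambda,\mu)$, computed with \eqref{eq:dT}. This gives
\begin{align}
\frac\theta{L^2}\,\cL F_\psi(\lambda)&=\oint\psi(z)R_{\rho_\lambda}(z)\,\De z+O(1/L),\label{eq:drift}\\
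\nabla\cL F_\psi(e)&=-\oint\frac{\psi(z)S_{\rho_\lambda}(z)}{(z-x_e/L)^2}\,\De z+O(1/L).\label{eq:graddrift}
\end{align}
The errors are uniform in $e$, and in $\psi$ bounded on a fixed complex neighbourhood of $[0,1]$.

\medskip\noindent\underline{\emph{Step 3: approach to the stationary density.}}
Suppose that $t_*\to\infty$ along a sequence of pairs $(N,K)$. Then $N\to\infty$, and we may assume that $\theta N/L\to n\in(0,1)$. Particles are at distance at least $\theta$ from each other, so all weak limits of measures $\rho_\lambda$ belong to $\cM_n$.

For $j\geq1$ consider the moment $\sigma_j(\lambda)=\int v^j\rho_\lambda(\De v)$. It is increasing, and $\|\nabla\sigma_j\|_\infty=O(L^{-2})$. Up to an additive constant it equals $\theta L^{-2}F_\psi$ with $\psi(z)=L((z+1/L)^j-z^j)$. So \eqref{eq:drift} gives
\[
\cL\sigma_j(\lambda)=j\oint z^{j-1}R_{\rho_\lambda}\,\De z+O(1/L).
\]
In particular, the functions $t\mapsto P_t\sigma_j(\lambda)$ are uniformly Lipschitz. By \eqref{eq:var}, $\Var_\lambda\sigma_j(X_t)\to0$ for each $t$, uniformly in $\lambda$.

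Start the chain from the empty diagram. By the Arzel\`a--Ascoli theorem, along a subsequence $\rho_{X_t}$ converges in probability, for every $t$, to a deterministic $\rho_t\in\cM_n$. The limit satisfies
\[
\int v^j\,\De\rho_t-\int v^j\,\De\rho_0=j\int_0^t\oint z^{j-1}R_{\rho_s}\,\De z\,\De s.
\]
Since $P_t\sigma_j$ is increasing, $P_{t+s}\sigma_j(\emptyset)\geq P_t\sigma_j(\emptyset)$. All moments of $\rho_t$ are thus nondecreasing in $t$, and $\rho_t$ has a limit $\rho_*\in\cM_n$ as $t\to\infty$. The integrand on the right converges and the left side is bounded, so $\rho_*$ is stationary.

The same argument applies, along a further subsequence, to the chain started from the full rectangle. By Lemma \ref{lem:static} it leads to the same $\rho_*$. For any $\lambda$, the value $P_t\sigma_j(\lambda)$ lies between its values at these two extreme diagrams.

Fix an integer $J$ and $\eta>0$, and put $D(\lambda)=\max_{0\leq j\leq J}|\int v^j\,\De(\rho_\lambda-\rho_*)|$. We have shown that there is $T$ such that $\max_\lambda\bbP_\lambda(D(X_t)>\eta/2)\to0$ for each fixed $t\geq T$. Applying \eqref{eq:duhamel} to $f=\max(D-\eta/2,0)$, we obtain
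\begin{equation}\label{eq:good}
\max_e\bbP_e\big(D_-(e_t)>\eta\big)\longrightarrow0\qquad\text{for each fixed }t\geq T.
\end{equation}

\medskip\noindent\underline{\emph{Step 4: contraction.}}
Let $H$ be given by Lemma \ref{lem:static} for $\rho_*$, and choose $\psi=1/H$. For every $v\in[0,1]$, moving the contour to infinity gives
\[
\oint\frac{\psi(z)S_{\rho_*}(z)}{(z-v)^2}\,\De z=\oint\frac{\sqrt{(z-\alpha_-)(z-\alpha_+)}}{(z-v)^2}\,\De z=1.
\]
The left side is jointly continuous in the measure and in $v$. By \eqref{eq:graddrift}, we can therefore choose $J$ and $\eta$ such that, for large $L$, $\nabla\cL F_\psi\leq-1/2$ on $\{D_-\leq\eta\}$. Let $T$ be the corresponding time in \eqref{eq:good}.

The function $\gamma=\nabla F_\psi$ is bounded above and below by positive constants. Set
\[
\phi=\frac{(\cQ-\kappa)\gamma}{\gamma}=\frac{\nabla\cL F_\psi}{\gamma}.
\]
Then $\phi\leq-c$ on $\{D_-\leq\eta\}$ and $\phi\leq C$ everywhere. Moreover $\gamma(e_t)\exp(-\int_0^t(\kappa+\phi)(e_s)\,\De s)$ is a positive martingale.

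Fix $t>T+1$. Let $G$ be the event that the edge process spends at most one unit of time in $\{D_->\eta\}$ during $[T,t]$. By \eqref{eq:good}, Markov's inequality and dominated convergence, $\max_e\bbP_e(G^c)\to0$. On $G$ we have $\int_0^t\phi(e_s)\,\De s\leq C(T+1)-c(t-T-1)$. Using the martingale on $G$ and the bound $|\kappa|\leq C$ on $G^c$, we get
\[
u(t)\leq\frac{\max\gamma}{\min\gamma}\,e^{C(T+1)-c(t-T-1)}+e^{Ct}\max_e\bbP_e(G^c).
\]
Choose $t$ so that the first term is at most $1/4$. Then $t_*\leq t$ eventually along the subsequence, a contradiction.

\medskip\noindent\underline{\emph{Step 5: conclusion.}}
Since $t_*$ is bounded and $u(t)\leq e^{Ct}$, submultiplicativity gives (i). Applying (i) to a nonconstant eigenfunction of $\cL$ gives (ii).

For (iii), let $q>0$ and $h=qP_tf$. The inequality $(e^x-e^y)(x-y)\leq e^{\max(x,y)}(x-y)^2$ and part (i) give
\[
-\frac{\De}{\De t}\log\pi(e^h)=\frac{\cE(h,e^h)}{\pi(e^h)}\leq CL^2\|\nabla h\|_\infty^2\leq Cq^2e^{-2ct}.
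\]
Integrating over $t\geq0$ yields $\log\pi(e^{q(f-\pi(f))})\leq Cq^2$, and (iii) follows from Chernoff's bound.

Any two diagrams are joined by a path of at most $NK$ edges, so (i) gives the upper bound in (iv). For the lower bound take $f(\lambda)=|\lambda|$. By \eqref{eq:FK}, $\nabla P_tf\geq e^{-Ct}$. Hence the means of $|X_t|$ from the two extreme diagrams differ by at least $NKe^{-Ct}$. By \eqref{eq:var}, the standard deviations are at most $CNe^{Ct}$. For $t=c\log N$ with $c$ small, the total variation distance between the two laws therefore tends to $1$.
\end{proof}

\subsection{Convexity alone is not sufficient}

A steep convex potential packs the particles into a block that holes cannot cross.

\begin{prop}\label{prop:slow}
Let $\theta=1$, let $N=K\geq3$ be odd, and let $W(u)=\pm50(u-\frac12)^2$. Then the spectral gap of the model \eqref{eq:model} is at most $Ce^{-N/2}$.
\end{prop}

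With the plus sign $V$ is uniformly convex. With the minus sign it satisfies the upper bound in (H1).

\begin{proof}
The sites are $0,\dots,2N-1$, and $\pi$ is symmetric about $N-\frac12$. Let $f=1$ if most particles lie to the left of this point, and $f=-1$ otherwise. Then $\Var_\pi(f)=1$. The gradient of $f$ vanishes unless a particle jumps from $N-1$ to $N$. Hence
\[
\cE(f,f)\leq CN^2\,\pi(N-1\text{ is occupied and }N\text{ is empty}).
\]

Take the plus sign, so that $\Psi(x)=25(x+\frac12-N)^2/N$. In a configuration where $N$ is empty, move to $N$ a particle that is farthest from the centre. Its distance from the centre is at least $N/2$, so $\Psi$ decreases by at least $25(N^2-1)/(4N)\geq50N/9$. The binomial factor in $w$ does not decrease.

The product of the distances from this particle to the others is at most $(2N)^{N-1}$ before the move. After the move it is at least $(N-1)!/2^{N-1}\geq(N/2e)^{N-1}$. The move is at most $2N$-to-one, so
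\[
\pi(N\text{ is empty})\leq2N(4e)^{2N}e^{-50N/9}\leq2Ne^{-3N/4}.
\]
For the minus sign, apply the same estimate to the holes and to the site $N-1$.
\end{proof}

\section{Entropy decay with explicit constants}\label{sec:entropy}

\subsection{A sufficient condition for MLSI}

We return to general rates satisfying (H0) and consider the following assumption.
\begin{itemize}
\item[\textbf{(H2)}] There are $k_+,k_-\geq0$ such that $a^+(x)+k_+x^2$ is concave on $[-\theta,M]$ and $a^-(x)+k_-x^2$ is concave on $[0,M+\theta]$.
\end{itemize}
We recall two notions of curvature. Let $\Lambda(s,t)$ be the arithmetic or the logarithmic mean. For $h>0$ put $\Lambda_h=\Lambda(h_-,h_+)$ and
\[
\mathcal A(h,f)=\sum_em\,\Lambda_h(\nabla f)^2,\qquad
\mathcal B(h,f)=\sum_em\Big[\frac12(\nabla f)^2\,\frac{\De}{\De t}\Lambda_{P_th}\Big|_{t=0}-\Lambda_h\nabla f\,\nabla\cL f\Big].
\]
The curvature is at least $k$ if $\mathcal B\geq k\mathcal A$ for all $h$ and $f$. The arithmetic mean gives the Bakry--\'Emery curvature. The logarithmic mean gives the entropic curvature of Erbar and Maas \cite{EM}.

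\begin{theorem}\label{thm:mlsi}
Assume {\rm(H0)} and {\rm(H2)}. Then, for all $N$, $K$ and $\theta$:
\begin{itemize}
\item[(i)] the Poincar\'e inequality holds with constant $k_++k_-$;
\item[(ii)] MLSI holds with constant $(\sqrt{k_+}+\sqrt{k_-})^2$;
\item[(iii)] the Bakry--\'Emery and entropic curvatures are at least $(k_++k_-)/2$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof of (ii) combines a coupling with the joint convexity of the entropy production, following Conforti \cite{Con}. Pedrotti \cite{Ped} extended that technique to curvature bounds, and (iii) follows his approach. Once $\kappa^\pm\geq k_\pm$ is known, MLSI with the smaller constant $k_++k_-$ can also be deduced from \cite{CMS}.
\end{remark}

\begin{proof}
A concave function has nonpositive second divided differences. Lemma \ref{lem:kappa} therefore gives $\kappa^\pm\geq k_\pm$. Part (i) follows by applying \eqref{eq:FK} to an eigenfunction.

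For (ii), let $\Phi(s,t)=(t-s)\log(t/s)$. This function is jointly convex, and
\[
(t-s)\,\partial_s\Phi=-\Phi-\frac{(t-s)^2}s,\qquad(s-t)\,\partial_t\Phi=-\Phi-\frac{(t-s)^2}t.
\]
Write $\Phi_f=\Phi(f_-,f_+)$ and $I(f)=\cE(f,\log f)=\sum_em\,\Phi_f$. By convexity, $\partial_s\Phi\,\cQ f_-+\partial_t\Phi\,\cQ f_+\leq\cQ\Phi_f$. Together with \eqref{eq:marg}, this gives
\[
\frac{\De}{\De t}I(P_tf)\Big|_{t=0}\leq\sum_em\Big[\cQ\Phi_f-\kappa\,\Phi_f-\Big(\frac{\kappa^+}{f_-}+\frac{\kappa^-}{f_+}\Big)(\nabla f)^2\Big].
\]
The first term sums to zero by Proposition \ref{prop:edge}. Since the geometric mean is at most the logarithmic mean,
\[
\Big(\frac{\kappa^+}{f_-}+\frac{\kappa^-}{f_+}\Big)(\nabla f)^2\geq2\sqrt{k_+k_-}\,\frac{(\nabla f)^2}{\sqrt{f_-f_+}}\geq2\sqrt{k_+k_-}\,\Phi_f.
\]
Thus $I(P_tf)\leq\exp(-(\sqrt{k_+}+\sqrt{k_-})^2t)\,I(f)$. We conclude by using $\Ent_\pi(f)=\int_0^\infty I(P_tf)\,\De t$.

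For (iii), both means are concave and nonnegative. So \eqref{eq:marg} gives
\[
\frac{\De}{\De t}\Lambda_{P_th}\Big|_{t=0}\geq\cQ\Lambda_h+\kappa^+(h_+-\Lambda_h)+\kappa^-(h_--\Lambda_h)\geq\cQ\Lambda_h-\kappa\Lambda_h.
\]
Put $\gamma=\nabla f$. Using the reversibility of $\cQ$ and the identity $\nabla\cL f=\cQ\gamma-\kappa\gamma$, we get
\[
\mathcal B(h,f)\geq\sum_em\,\Lambda_h\Big[\frac12\cQ(\gamma^2)-\gamma\,\cQ\gamma+\frac\kappa2\gamma^2\Big].
\]
Every Markov generator satisfies $\frac12\cQ(\gamma^2)\geq\gamma\,\cQ\gamma$, which finishes the proof.
\end{proof}

\subsection{Examples}

\subsubsection{General potentials and cutoff}

Here $\|\cdot\|$ is the supremum norm on $[-1,2]$, and $W$ need not be analytic.

\begin{cor}\label{cor:cutoff}
Let $W\in C^3(\R)$ satisfy
\[
\eta:=2-\|W''\|-\tfrac1{16}\|W''\|^2-\tfrac18\|W'''\|>0.
\]
Then the model \eqref{eq:model} satisfies MLSI with constant $2\eta\,e^{-\|W'\|/2}$ for all $N,K,\theta$. If $\theta$ is fixed and $N\to\infty$ with $N/K$ bounded away from $0$ and $\infty$, it has worst-case total variation cutoff.
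\end{cor}

\begin{remark}
For $W=0$ the constant is $4$. This is optimal, because $|\lambda|-\pi(|\lambda|)$ is an eigenfunction with eigenvalue $-2$ and the MLSI constant is at most twice the gap. Cutoff was proved in \cite{BCL} for the Dyson--Ornstein--Uhlenbeck process, and in \cite{BT} for non-intersecting walks on the discrete circle.
\end{remark}

\begin{proof}
We have $a^+(x)=(x+\theta)(M-x)e^{v(x)}$, where $|v|\leq\|W'\|/2$, $|v'|\leq\|W''\|/(2L)$ and $|v''|\leq\|W'''\|/(2L^2)$. On $[-\theta,M]$ the quadratic factor is at most $L^2/4$, and its derivative is at most $L$ in absolute value. Hence $(a^+)''\leq-\eta e^{-\|W'\|/2}$. The same bound holds for $a^-$. So (H2) holds with $k_\pm=\frac\eta2e^{-\|W'\|/2}$, and Theorem \ref{thm:mlsi} applies.

For cutoff we use the following theorem of Pedrotti and Salez \cite[Theorem 1]{PS}. Consider a sequence of finite irreducible chains with generators $T-\mathrm{Id}$, where $T$ is a stochastic matrix with symmetric support. Assume that their Bakry--\'Emery curvature is nonnegative. Let $\alpha$ be the MLSI constant and $1/\Delta$ the smallest positive entry of $T$. If $\alpha\,t_{\rm mix}/\log\log\Delta\to\infty$, then cutoff occurs.

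We divide $\cL$ by twice its maximal total rate, which is $O(N^2)$. This does not change $\alpha\,t_{\rm mix}$. The lower bound in Theorem \ref{thm:main}(iv) used only Step 1, which holds for every $W\in C^3$. Hence $\alpha\,t_{\rm mix}\geq c\log N$.

It remains to bound $\Delta$. If $r_i^+>0$, then $\ell_j-\ell_i\geq1+\theta(i-j)$ for all $j<i$, so
\[
A_i^+\geq\prod_{p=1}^{i-1}\frac{1+\theta(p-1)}{1+\theta p}\geq\frac1{1+\theta N}.
\]
Also $b(\ell_i)\geq e^{-\|W'\|/2}$. The same bounds hold for downward jumps, and therefore $\Delta=O(N^3)$.
\end{proof}

\subsubsection{The Jack--Plancherel measure}

The poissonized Jack--Plancherel measure with parameter $\nu>0$ is the probability measure on all Young diagrams given by
\[
\pi_\nu(\lambda)=e^{-\nu}\prod_{\square\in\lambda}\frac{\nu\theta}{(\mathrm a(\square)+\theta\,\mathrm l(\square)+\theta)(\mathrm a(\square)+\theta\,\mathrm l(\square)+1)},
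\]
where $\mathrm a$ and $\mathrm l$ are the arm and leg lengths. Kerov's growth probabilities are $p(\lambda,\lambda+\ve_i)=\tau_\lambda^+(\{\ell_i\})$, for any $N$ larger than the number of rows. Increasing $N$ only translates $\tau_\lambda^+$, so they do not depend on $N$.

\begin{cor}
For all $\theta,\nu>0$ and all bounded $f>0$,
\[
\Ent_{\pi_\nu}(f)\leq\nu\sum_{\lambda,\mu}\pi_\nu(\lambda)\,p(\lambda,\mu)\,\big(f(\mu)-f(\lambda)\big)\log\frac{f(\mu)}{f(\lambda)}.
\]
The constant $\nu$ is optimal.
\end{cor}

\begin{proof}
Multiplying the hook factors row by row shows that $\pi_\nu(\cdot\mid\Omega)$ is the ensemble \eqref{eq:pi} with $w(x)=(\nu\theta)^x/(\Gamma(x+1)\Gamma(x+\theta))$. Take $d(x)=x$, take $b(x)=\nu\theta/(x+\theta)$ for $x<M$, and set $b(M)=0$. The rate of an allowed upward jump is then $\nu\,p(\lambda,\mu)$.

We may take $a^+$ equal to $\nu\theta$ on $(-\theta,M)$ and to $0$ at both endpoints, which is a concave function. Since $a^-(x)=x(M+\theta-x)$, (H2) holds with $k_+=0$ and $k_-=1$. Apply Theorem \ref{thm:mlsi}(ii) and let $N,K\to\infty$.

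Under $\pi_\nu$ the size $|\lambda|$ is Poisson with mean $\nu$. For $f=e^{s|\lambda|}$, the ratio of the left side to the right side is $(se^s-e^s+1)/(se^s-s)$, which tends to $1$ as $s\to\infty$. Truncating $f$ proves optimality.
\end{proof}

\section{Appendix}

\paragraph{Proof of Lemma \ref{lem:static}}
\begin{proof}
Let $\rho\in\cM_n$ be stationary. We drop the subscript $\rho$ and use the same letter for the measure and its density.

\medskip\noindent\underline{\emph{Step 1: boundary values.}}
By Cauchy's formula, $R$ is the sum of a function analytic near $[0,1]$ and a function that is analytic off $[0,1]$ and vanishes at infinity. Stationarity says that all Laurent coefficients of the latter vanish. Thus $R$ extends analytically across $[0,1]$, where it is real.

In the upper half-plane near $(0,1)$, put $\zeta=g-V'/2$, where $V'(z)=\log z-\log(1-z)+W'(z)$. Then
\[
R=2\sqrt{z(1-z)}\cosh\zeta,\qquad S=-2\sqrt{z(1-z)}\sinh\zeta.
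\]
So $\chi=\cosh\zeta$ extends analytically across $(0,1)$ and is real there. Since $e^\zeta$ is a root of $X^2-2\chi X+1$, it extends continuously to $(0,1)$, and so does $\zeta$. By Stieltjes inversion, $\rho$ has a continuous version with $\Im\zeta=-\pi\rho$ on $(0,1)$. Since $\chi$ is real, $\sinh(\Re\zeta)\sin(\pi\rho)=0$. It follows that on $(0,1)$
\[
\Re\zeta=0\ \text{ if }|\chi|\leq1,\qquad\rho=0\ \text{ if }\chi\geq1,\qquad\rho=1\ \text{ if }\chi\leq-1,
\]
and $0<\rho<1$ if $|\chi|<1$.

The substitution $(\rho,W,n)\mapsto(1-\rho,-W,1-n)$ preserves (H1). It sends $\zeta$ to $-\mathrm i\pi-\zeta$ and $\chi$ to $-\chi$. We use it to pass from statements about $\{\chi\geq1\}$ to statements about $\{\chi\leq-1\}$.

\medskip\noindent\underline{\emph{Step 2: frozen intervals reach the boundary.}}
On a connected component of $\{\chi>1\}$ we have
\begin{equation}\label{eq:zeta}
(\Re\zeta)'(u)=-\int\frac{\rho(v)\,\De v}{(u-v)^2}-\frac{V''(u)}2<0.
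\end{equation}
Since $\Re\zeta$ vanishes at any endpoint that lies in $(0,1)$, the component has at most one such endpoint. It is not the whole of $(0,1)$, because $n>0$. By symmetry, every component of $\{|\chi|>1\}$ therefore has exactly one endpoint in $\{0,1\}$.

\medskip\noindent\underline{\emph{Step 3: the zeros of $\chi^2-1$ are simple.}}
Suppose that $\chi-1$ has a zero of order $k$ at $u\in(0,1)$. The order is finite, since $\rho\not\equiv0$. Then $\zeta(u)=0$ and $|\zeta(z)|\asymp|z-u|^{k/2}$ near $u$. On the other hand, as $y\downarrow0$,
\[
-\frac{\Im\zeta(u+\mathrm iy)}y=\int\frac{\rho(v)\,\De v}{(u-v)^2+y^2}+\frac{V''(u)}2+o(1)\geq n+o(1).
\]
Hence $k\leq2$.

If $k=2$, then $\zeta(z)\sim\omega(z-u)$ for some $\omega\neq0$. Since $\Im\zeta\leq0$ on both sides of $u$, the number $\omega$ is real. So $\chi>1$ on both sides of $u$. By Step 2 this forces $\rho\equiv0$, a contradiction. Thus $k=1$. By symmetry, the zeros of $\chi+1$ are simple as well.

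\medskip\noindent\underline{\emph{Step 4: factorization.}}
The function
\[
\Delta=S^2=R^2-4z(1-z)=4z(1-z)(\chi^2-1)
\]
is analytic near $[0,1]$. By Steps 2 and 3, the set $\{\Delta<0\}\cap(0,1)$ is a nonempty interval $(\alpha_-,\alpha_+)$. We have $\Delta(0)=R(0)^2\geq0$, and if $\Delta(0)=0$ then $\Delta'(0)=-4$. Thus $\Delta(0)=0$ exactly when $\alpha_-=0$, and in that case the zero is simple. The same holds at $1$.

Hence $\alpha_\pm$ are the only zeros of $\Delta$ on $[0,1]$, and both are simple. We can write $\Delta=H^2(z-\alpha_-)(z-\alpha_+)$, with $H$ analytic near $[0,1]$ and positive on it. This gives the claimed formula for $S$ up to a global sign. On the upper side of $(\alpha_-,\alpha_+)$ we have $\Im S=2\sqrt{u(1-u)}\sin(\pi\rho)>0$, so the sign is $+$.

\medskip\noindent\underline{\emph{Step 5: uniqueness.}}
Let $U(u)=V(u)-2\int\log|u-v|\,\rho(v)\,\De v$, so that $U'=-2\Re\zeta$ on $(0,1)$. Then $U$ equals a constant $U_0$ on $[\alpha_-,\alpha_+]$. On a component of $\{\chi>1\}$, it is convex by \eqref{eq:zeta} and has zero derivative at the inner endpoint. So $U\geq U_0$ there, while $\rho=0$. By symmetry, $U\leq U_0$ and $\rho=1$ on $\{\chi<-1\}$. Hence, for every $\tilde\rho\in\cM_n$,
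\[
\int U\,(\tilde\rho-\rho)=\int(U-U_0)(\tilde\rho-\rho)\geq0.
\]
If $\tilde\rho$ is stationary too, we add the same inequality with the roles exchanged and obtain
\[
\iint\log|u-v|\,(\tilde\rho-\rho)(u)\,(\tilde\rho-\rho)(v)\,\De u\,\De v\geq0.
\]
The logarithmic kernel is strictly negative definite on bounded, compactly supported functions with zero integral. Therefore $\tilde\rho=\rho$.
\end{proof}

\end{document}
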